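# The dilute Bose gas with a sphere of dispersion minima: neither stripes nor fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repulsive bosons in three dimensions whose kinetic energy vanishes on a sphere of momenta, as happens with Weyl spin-orbit coupling. Two kinds of ground state have been proposed for this gas: a condensate in a plane wave or a stripe, and a fermionized liquid with energy per particle of order $\rho^2$. We prove that both fail as the density $\rho$ tends to zero. The energy per particle lies between $c\rho^{3/2}|\log\rho|^{-1/2}$ and $(3\pi+o(1))\rho/|\log\rho|$, while stripes cost at least $(4\pi-o(1))\rho/|\log\rho|$. The upper bound has the optimal order among states with a condensate of any shape. The general lower bounds come from conditioning the gas on a weak measurement of its field.

**Contents.** 1. Introduction. 2. Two-body integrals. 3. Lower bounds by conditioning. 4. A condensate with eight waves. 5. Application to plane waves and stripes. Appendix A. Gaussian states.

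## 1. Introduction

Bosons with the usual kinetic energy have a single lowest one-particle state. At low density a repulsive interaction changes the picture only slightly, and the energy per particle is $4\pi a\rho$ to leading order, with $a$ the scattering length [Dy, LY].

Synthetic spin-orbit coupling removes this starting point. With the isotropic, or Weyl, coupling proposed in [AJGS], the one-particle energy is minimal on a whole sphere of momenta. The density of states then diverges at the bottom of the spectrum as it does in one dimension, and the interaction alone must select the ground state. The literature offers two answers.

$\boxed{\mathbf A}$ The gas condenses in one plane wave, or in a superposition of two opposite plane waves, called a stripe. These are the standard mean-field phases of spin-orbit coupled bosons [WGJZ]. See [LFBZ, WL] for the mean-field and Bogoliubov theory of the Weyl case.

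$\boxed{\mathbf B}$ The gas fermionizes. The bosons avoid one another as free fermions filling a thin spherical shell would, at an energy per particle of order $\rho^2$. Kolomeisky [Ko] argued that this holds in every dimension. A related composite-fermion state was proposed in the plane in [SKG].

We show that in the dilute limit of the full many-body problem, neither $\boxed{\mathbf A}$ nor $\boxed{\mathbf B}$ is correct.

### 1.1. Model

The particles move in the torus $\Lambda=(\mathbb R/L\mathbb Z)^3$ and have $q\in\{1,2\}$ spin states. Set $\varepsilon(p)=(|p|-1)^2$. The kinetic symbol is

$$
h(p)=\varepsilon(p)\quad(q=1),\qquad\text{or}\qquad h(p)=(\sigma\cdot p-1)^2=p^2-2\sigma\cdot p+1\quad (q=2),
$$

where $\sigma$ denotes the Pauli matrices. In both cases $\varepsilon(p)$ is the lowest eigenvalue of $h(p)$. The Hamiltonian is

$$
H=\sum_{j=1}^N h(-i\nabla_j)+\sum_{i<j}v(x_i-x_j)
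\qquad\text{on}\quad L^2(\Lambda;\mathbb C^q)^{\otimes_{\rm sym}N}.
$$

The pair potential is symmetric under exchange and may depend on the spins. We assume only that

$$
v_0\,\mathbb 1_{|x|\le R_0}\le v(x)\le v_1\,\mathbb 1_{|x|\le R_1}
\tag{1.1}
$$

for some positive $v_0,v_1,R_0,R_1$. All constants $c,C$, and those implicit in $\lesssim$, depend only on these four numbers.

Let $E(N,L)$ be the lowest eigenvalue of $H$. Let $e_-(\rho)$ and $e_+(\rho)$ be the lower and upper limits of $E(N,L)/N$ as $L\to\infty$ with $N/L^3\to\rho$. Throughout,

$$
\ell:=|\log\rho| .
$$

For a normalized $N$-particle state $\Psi$ we write $\mathcal E(\Psi)=\langle\Psi,H\Psi\rangle$. Its one-body density matrix $\gamma$ is normalized to have trace $N$.

### 1.2. Main results

**Theorem 1.1 (Ground state energy).** *For all sufficiently small $\rho$,*

$$
c\,\frac{\rho^{3/2}}{\sqrt\ell}\le e_-(\rho)\le e_+(\rho)\le \frac{3\pi\rho}{\ell}\Big(1+C\frac{\log\ell}{\ell}\Big).
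$$

The lower bound excludes $\boxed{\mathbf B}$. It follows from an inequality for arbitrary states, which involves

$$
S(\Psi):=\frac1N\operatorname{Tr}\frac{\gamma^2}{1+\gamma}\in[0,1].
$$

If the eigenvalues of $\gamma$ that are at least $1$ carry a fraction $f$ of the particles, then $S(\Psi)\ge f/2$.

**Theorem 1.2 (Energy cost of condensation).** *Let $\rho=N/L^3$ be sufficiently small and $L\ge\rho^{-4}$. Every normalized $N$-particle state satisfies*

$$
\frac{\mathcal E(\Psi)}N+\rho^2\ge c\,S(\Psi)^2\,\frac\rho\ell .
$$

For the states in $\boxed{\mathbf A}$ we obtain explicit constants. Fix $k\in(2\pi/L)\mathbb Z^3$ and unit vectors $\chi_1,\chi_2\in\mathbb C^q$, and set

$$
\phi_1=L^{-3/2}e^{ik\cdot x}\chi_1,\qquad \phi_2=L^{-3/2}e^{-ik\cdot x}\chi_2,\qquad f_J=\frac1N\sum_{j=1}^J\langle\phi_j,\gamma\phi_j\rangle .
$$

A plane-wave condensate has $f_1\approx1$, and a stripe has $f_2\approx1$.

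**Theorem 1.3 (Energy of plane waves and stripes).** *Under the assumptions of Theorem 1.2, for $J\in\{1,2\}$ and every choice of $k,\chi_1,\chi_2$,*

$$
\frac{\mathcal E(\Psi)}N\ge\frac{8\pi}{J}\,\frac\rho\ell\Big((2f_J-1)_+^2-C\ell^{-1/2}\Big).
$$

Since $3\pi<4\pi$, this excludes $\boxed{\mathbf A}$. Corollary 5.1 gives the quantitative statement for ground states. We add five remarks on these results.

**(1)** The constants $3\pi$, $4\pi$ and $8\pi$ do not depend on $v$. We let $\rho\to0$ with $v$ fixed. Mean-field theory may still be accurate at weak coupling if the density is not too small.

**(2)** For $q=1$, the condensate behind the upper bound is a multiple of

$$
\big[\cos\theta(x_1-x_2)+i\sin\theta(x_1+x_2)\big]\cos\big(\sqrt{1-2\theta^2}\,x_3\big),\qquad \theta=\ell^{-2}.
$$

This is a stripe pierced by a square array of vortex and antivortex lines. We do not claim that this shape, or the constant $3\pi$, is optimal.

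**(3)** We do not determine the exact order of $e_\pm(\rho)$. By Theorem 1.2, it is $\rho/\ell$ as soon as ground states keep a fixed positive fraction of their particles in modes of occupation at least one. This condition is much weaker than Bose–Einstein condensation, but we have not proved it.

**(4)** We know of no earlier rigorous estimate for this model beyond the elementary $0\le e_\pm(\rho)\le C\rho$. The Weyl gas with a mean-field interaction is studied in [JN]. For a ring of minima, the dependence of the low-energy interaction on the angle between the colliding momenta was analysed in [GLG, OB]. Those papers are the closest precedents for Heuristic 1.5 below. Competing low-density states in the plane are compared in [BRK].

**(5)** The conditioning in Section 3 is a bosonic form of Eldan's stochastic localization [El1, El2]. Physically it is heterodyne filtering [WM]. Measuring part of a system to reduce correlations in the rest also underlies the de Finetti theorems of [BH]. Gaussian trial states for dilute gases, as in Section 4, were used in [ESY, FNRS].

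We expect the condition in (3) to be unnecessary.

**Conjecture 1.4 (Order of the energy).** *For small $\rho$, $e_-(\rho)\ge c\rho/\ell$.*

### 1.3. Outline of the proof

At energies per particle much smaller than $\rho$, the amplitude for two particles to meet must nearly vanish. If the particles occupy a common wave $u$, the product $u(x)u(y)$ must therefore be cancelled near $x=y$ by a pair function. This costs kinetic energy.

**Heuristic 1.5 (Effective interaction).** *A Fourier component of $u^2$ with momentum $Q$ and amplitude $A$ costs an energy density $\frac12T(Q)|A|^2$, where*

$$
T(Q)\simeq\frac{4\pi|Q|}{\ell}\quad(0<|Q|<2),\qquad T(Q)\simeq\frac{16\pi}{\ell}\quad(|Q|=2).
$$

*Argument.* Minimizing over the pair function gives

$$
\frac1{T(Q)}=\int\frac{dp}{(2\pi)^3}\,\frac1{\varepsilon(p)+\varepsilon(Q-p)+\mu},
$$

with $\mu$ an infrared cutoff close to $\rho$ and the integral restricted to bounded $p$. The logarithm comes from a disc around $(1,1)$ in the variables $(|p|,|Q-p|)$. When $|Q|=2$, the triangle inequality removes half of the disc. $\square$

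A small angle between two waves thus halves their coupling. This exactly offsets the bosonic exchange factor, so splitting a wave into nearby waves is free at leading order. If four waves form a square, signs can be chosen so that its two diagonals cancel in $u^2$. This saves a quarter of the energy. Section 4 turns the computation into a proof.

For the lower bound we cannot assume that a condensate exists. In Section 3 we create a classical field $m$ by conditioning on a weak measurement, and show that $\|m\|^2\gtrsim NS(\Psi)$ on average. The conditional pair function controls the growth of $m$ during the measurement. This bounds its kinetic energy by that of $\Psi$, and the two-body estimate then applies. At energy per particle $\delta^2$ only about $\delta L^3$ modes are available, so $S(\Psi)\gtrsim\rho/\delta$ for $\delta\ge\rho$. This gives the exponent $3/2$.

## 2. Two-body integrals

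### 2.1. Notation

Momenta belong to $(2\pi/L)\mathbb Z^3$. The field is $\psi_s(x)=L^{-3/2}\sum_pa_{p,s}e^{ip\cdot x}$, with $s$ the spin index. Inner products are antilinear in the first entry, and $\hat g(p)=\int g(x)e^{-ip\cdot x}dx$. For a state $\Psi$ put

$$
K=\sum_{p,s}\varepsilon(p)\|a_{p,s}\Psi\|^2,\qquad
V=\sum_{s,s'}\iint_{|x-y|\le R_0}\|\psi_s(x)\psi_{s'}(y)\Psi\|^2\,dx\,dy .
$$

By (1.1),

$$
K+\tfrac{v_0}2V\le\mathcal E(\Psi).
\tag{2.1}
$$

We abbreviate $D_\mu(p,p')=\varepsilon(p)+\varepsilon(p')+\mu$.

For $Q\ne0$ we use the coordinates $r_1=|p|$, $r_2=|Q-p|$ and the azimuth $\varphi$ about $Q$. Then

$$
dp=\frac{r_1r_2}{|Q|}\,dr_1\,dr_2\,d\varphi,\qquad |r_1-r_2|\le|Q|\le r_1+r_2 .
\tag{2.2}
$$

With $y=(r_1-1,r_2-1)$ we have $D_\mu(p,Q-p)=|y|^2+\mu$, and

$$
\int_{|y|\le b}\frac{dy}{|y|^2+\mu}=\pi\log(1+b^2/\mu).
\tag{2.3}
$$

### 2.2. Upper bounds

**Lemma 2.1 (Sums over a pair).** *Let $\rho$ be small and $L\ge\rho^{-4}$.*

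*(i) For a fixed $\xi\in C_c^\infty(\mathbb R^3)$ and $\mu=\rho^2$,*

$$
\sup_Q\ \frac{|Q|^2+|Q|^4}{L^3}\sum_p\frac{|\hat\xi(p)\hat\xi(Q-p)|^2}{D_\mu(p,Q-p)}\le C_\xi\,\ell .
$$

*(ii) If $\varepsilon(k)\le8\pi\rho$ and $\mu=\rho/\ell^2$, then*

$$
\frac1{L^3}\sum_{|p|\le1/2}\frac1{D_\mu(k+p,k-p)}\le\frac\ell{16\pi}+C\log\ell .
$$

*Proof.* In (i), the summand, including the factor $|Q|^2+|Q|^4$, has gradient $O(\mu^{-2}(1+|p|)^{-4})$ uniformly in $Q$. Replacing the sum by an integral therefore costs $O(\mu^{-2}/L)=O(1)$. By (2.2), the bound $|Q|\le r_1+r_2$ and the rapid decay of $\hat\xi$, the integral is at most

$$
C_\xi\int_{\mathbb R^2}\frac{(1+|y|)^{-4}}{|y|^2+\mu}\,dy\le C_\xi\,\ell .
$$

In (ii), the sum is likewise at most the integral over $|p|\le3/4$ plus $O(1)$. Apply (2.2) with $Q=2k$, so that $|Q|=2+O(\sqrt\rho)$. Replacing $r_1r_2=1+O(|y|)$ by $1$ costs $O(1)$. We are left with

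$$
\frac1{8\pi^2}\int_{|y|\le2,\ y_1+y_2\ge-C\sqrt\rho}\frac{dy}{|y|^2+\mu}+O(1).
$$

By (2.3), the half-disc $y_1+y_2\ge0$ gives $\ell/(16\pi)+O(\log\ell)$. The remaining strip gives at most $C\int_0^{C\sqrt\rho}(b^2+\mu)^{-1/2}db\lesssim\log\ell$. $\square$

## 3. Lower bounds by conditioning

### 3.1. The conditioned field

In this subsection $\Psi$ is a normalized $N$-particle state built from finitely many orthonormal modes, with annihilators $a_1,\dots,a_M$. For $z\in\mathbb C^M$ and $0\le t<1$ define

$$
T_t(z)=(1-t)^{\mathcal N/2}\exp\Big(\sum_j\bar z_ja_j\Big),\qquad Z_t(z)=\|T_t(z)\Psi\|^2,
$$

where $\mathcal N$ is the number operator.

The function $Z$ is a polynomial in $t,z,\bar z$. Keeping only the $N$-particle component of $T_t\Psi$ shows that $Z_t\ge(1-t)^N$. Hence all quotients below are smooth, with polynomially bounded derivatives locally uniformly in $t<1$. This justifies the integrations by parts.

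Let $G_t(z)=(\pi t)^{-M}e^{-|z|^2/t}$. For a function $F$ of $z$ and a polynomial $A$ in the annihilators, set

$$
\mathbb E_tF=\int_{\mathbb C^M}F\,Z_tG_t\,dz,\qquad
\langle A\rangle_t=\frac{\langle T_t\Psi,T_tA\Psi\rangle}{Z_t}.
$$

The conditioned field and pair function are

$$
m_j=\langle a_j\rangle_t,\qquad \alpha_{jk}=\langle a_ja_k\rangle_t-m_jm_k .
$$

**Proposition 3.1 (Effect of the conditioning).** *For $0<t<1$, $\mathbb E_t$ is the expectation for a probability measure, and*

$$
\mathbb E_t|\langle A\rangle_t|^2\le\|A\Psi\|^2,
\tag{3.1}
$$

$$
\int_0^1\mathbb E_t\sum_k|\alpha_{jk}|^2\,dt\le\|a_j\Psi\|^2\quad\text{for every }j,
\tag{3.2}
$$

$$
\mathbb E_t\sum_j|m_j|^2\ge\operatorname{Tr}\frac{t\gamma^2}{1+t\gamma}.
\tag{3.3}
$$

*Proof.* Write $\partial_j,\bar\partial_j$ for the derivatives in $z_j,\bar z_j$, and $\mathcal D=\partial_t+\sum_j\partial_j\bar\partial_j$.

**A backward heat equation.** We have $\bar\partial_jT_t=T_ta_j$ and

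$$
\sum_ja_j^*(1-t)^{\mathcal N}a_j=\mathcal N(1-t)^{\mathcal N-1}.
$$

Thus $\mathcal D\langle T_t\Phi,T_t\Phi'\rangle=0$ for all vectors $\Phi,\Phi'$ with finitely many particles. Since $\partial_tG_t=\sum_j\partial_j\bar\partial_jG_t$, the integral of this function against $G_t$ does not depend on $t$. Letting $t\to0$,

$$
\int\langle T_t\Phi,T_t\Phi'\rangle\,G_t\,dz=\langle\Phi,\Phi'\rangle .
\tag{3.4}
$$

In particular $\mathbb E_t1=1$. The Cauchy–Schwarz inequality gives $Z_t|\langle A\rangle_t|^2\le\|T_tA\Psi\|^2$, and (3.1) follows from (3.4).

**Proof of (3.2).** Observe that $m_j=\bar\partial_jZ/Z$ and $\alpha_{jk}=\bar\partial_km_j$. Both $Z$ and $Zm_j$ are annihilated by $\mathcal D$, so the product rule gives

$$
\mathcal D\big(Z|m_j|^2\big)=Z\sum_k\big(|\partial_km_j|^2+|\bar\partial_km_j|^2\big).
$$

Integrating against $G_t$,

$$
\frac d{dt}\mathbb E_t|m_j|^2\ge\mathbb E_t\sum_k|\alpha_{jk}|^2 .
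$$

By (3.1), $\mathbb E_t|m_j|^2$ stays between $0$ and $\|a_j\Psi\|^2$. Integration in $t$ yields (3.2).

**Proof of (3.3).** The construction is covariant under unitary changes of basis, so we may take $\gamma$ diagonal, with eigenvalues $\lambda_j$. Use $\bar z_jG_t=-t\partial_jG_t$, its complex conjugate, and (3.4) with $\Phi=\Phi'=a_j\Psi$. This gives

$$
\mathbb E_t[\bar z_jm_j]=t\int(\partial_j\bar\partial_jZ)\,G_t\,dz=t\lambda_j,\qquad
\mathbb E_t|z_j|^2=t+t^2\lambda_j .
$$

By Cauchy–Schwarz, $\mathbb E_t|m_j|^2\ge t\lambda_j^2/(1+t\lambda_j)$. $\square$

### 3.2. Squares of waves

Pairs of total momentum near zero are cheap to correlate, which is why Lemma 2.1(i) carries a weight that vanishes at $Q=0$. The next lemma shows that the square of a wave cannot be concentrated there.

**Lemma 3.2 (The square of a wave oscillates).** *Every smooth complex function $w$ satisfies, pointwise,*

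$$
|w|^2\le|\nabla(w^2)|+|\Delta(w^2)|+2|(\Delta+1)w|^2 .
$$

*Proof.* Where $|\nabla w|\ge|w|/2$, the first term on the right suffices. Elsewhere put $g=(\Delta+1)w$ and use

$$
w^2=\nabla w\cdot\nabla w-\tfrac12\Delta(w^2)+wg .
$$

This gives $|w|^2\le\frac14|w|^2+\frac12|\Delta(w^2)|+\frac14|w|^2+|g|^2$. $\square$

### 3.3. Proof of Theorem 1.2

Truncate $\Psi$ to finitely many plane waves and normalize. As the truncation is removed, the energy converges and $\gamma$ converges in trace norm. It is thus enough to treat states to which Proposition 3.1 applies, with $j=(p,s)$.

Set $\mu=\rho^2$. Multiply (3.2) by $\varepsilon(p)+\mu$ and sum over $j$. Since $\alpha$ is symmetric, there is $t\in[1/2,1)$ with

$$
\mathbb E_t\sum_{p,p',s,s'}D_\mu(p,p')\,|\alpha_{ps,p's'}|^2\le4(K+\mu N).
\tag{3.5}
$$

We fix this $t$.

Choose a smooth radial $\xi\ge0$ of integral one, supported in $|x|\le\min(1,R_0/2)$. Then $\hat\xi\ge c$ on $|p|\le3/2$. Fix a spin index $s$, omit it from the notation, and define

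$$
B(x)=(\xi*\psi)(x),\qquad w(x)=\langle B(x)\rangle_t,\qquad\beta(x)=\langle B(x)^2\rangle_t .
$$

Then $w^2=\beta-\zeta$, where

$$
\zeta(x)=L^{-3}\sum_{p,p'}\hat\xi(p)\hat\xi(p')\,\alpha_{pp'}\,e^{i(p+p')\cdot x}.
$$

We estimate both terms in the seminorm $\|g\|_*^2=\|\nabla g\|_2^2+\|\Delta g\|_2^2$.

**The contact amplitude.** Each derivative of $B(x)^2$ is a finite sum of products of two fields, smeared with fixed bounded functions supported within distance $R_0/2$ of $x$. By (3.1) and Cauchy–Schwarz,

$$
\mathbb E_t\|\beta\|_*^2\le\int_\Lambda\Big(\|\nabla(B^2)(x)\Psi\|^2+\|\Delta(B^2)(x)\Psi\|^2\Big)dx\lesssim V .
\tag{3.6}
$$

**The pair function.** Parseval's identity gives

$$
\|\zeta\|_*^2=L^{-3}\sum_Q(|Q|^2+|Q|^4)\Big|\sum_p\hat\xi(p)\hat\xi(Q-p)\,\alpha_{p,Q-p}\Big|^2 .
$$

Apply Cauchy–Schwarz to the inner sum with weight $D_\mu(p,Q-p)$. By Lemma 2.1(i) and (3.5),

$$
\mathbb E_t\|\zeta\|_*^2\lesssim\ell\,(K+\mu N).
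\tag{3.7}
$$

**Conclusion.** For all $p$ we have

$$
1\lesssim|\hat\xi(p)|^2+\varepsilon(p),\qquad (p^2-1)^2|\hat\xi(p)|^2\lesssim\varepsilon(p).
$$

Integrating Lemma 3.2 over $\Lambda$ therefore yields

$$
\sum_p|m_p|^2\lesssim L^{3/2}\|w^2\|_*+\sum_p\varepsilon(p)|m_p|^2 .
$$

Take expectations and sum over the spin. The last term contributes at most $K$ by (3.1). The left side is at least $NS(\Psi)/2$ by (3.3), because $t\ge1/2$. With (3.6), (3.7) and (2.1), and writing $e=\mathcal E(\Psi)/N$, we arrive at

$$
S(\Psi)\lesssim\Big(\frac{\ell\,(e+\rho^2)}\rho\Big)^{1/2}+e .
$$

If $e\le1$, the first term dominates the second and the theorem follows. If $e>1$, the theorem holds because $S(\Psi)\le1$. $\square$

### 3.4. Proof of the lower bound in Theorem 1.1

Let $\rho=N/L^3$ and $L\ge\rho^{-4}$. Given $\Psi$, define $\delta>0$ by

$$
\delta^2=2\big(\mathcal E(\Psi)/N+\rho^2\big).
$$

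We may assume $\delta\le1/2$. By (2.1), the modes with $\varepsilon(p)\le\delta^2$ contain at least $N/2$ particles on average. Their number $M_\delta$ is at most $C\delta L^3$.

The function $F(\lambda)=\lambda^2/(1+\lambda)$ is convex and increasing on $[0,\infty)$. Apply Jensen's inequality first to the diagonal entries of $\gamma$, then to their average over these modes:

$$
NS(\Psi)\ge M_\delta\,F\Big(\frac N{2M_\delta}\Big)\gtrsim\frac{N^2}{M_\delta+N}\gtrsim\frac{N\rho}\delta .
$$

The last step uses $\delta\ge\rho$. Theorem 1.2 now gives $\delta^2\gtrsim\rho^3/(\delta^2\ell)$, that is,

$$
\mathcal E(\Psi)/N+\rho^2\gtrsim\rho^{3/2}\ell^{-1/2}.
$$

For small $\rho$ the term $\rho^2$ can be absorbed. $\square$

## 4. A condensate with eight waves

In this section $\rho$ is small and fixed, and $L\to\infty$. We set

$$
r=\ell^{-1},\qquad\theta=\ell^{-2},\qquad\kappa=\sqrt{1-2\theta^2},\qquad\mu=\rho\ell,\qquad\rho'=\rho(1+\ell^{-1}).
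$$

### 4.1. The condensate

For $a=\pm$, let $\mathcal B_a$ be the ball of radius $r$ about $ae_3$. Choose normalized eigenvectors $\chi(p)$ of $h(p)$ with eigenvalue $\varepsilon(p)$, smooth in fixed neighbourhoods of $\pm e_3$. Put $\phi_p(x)=e^{ip\cdot x}\chi(p)$.

For $j\in\{\pm1\}^3$ let $k_j=(j_1\theta,j_2\theta,j_3\kappa)$, a point of the unit sphere. Let $\tau_j=-1$ if $j_1=j_2=-1$, and $\tau_j=1$ otherwise. The condensate is

$$
u=\sqrt{\rho'/8}\ \sum_j\tau_j\phi_{k_j}.
$$

On the torus we round $\theta$ and $\kappa$ to the nearest multiples of $2\pi/L$. This preserves all additive relations among the $k_j$, and the kinetic energy of $u$ is $o(L^3)$.

Group the ordered pairs of waves by hemisphere and total momentum:

$$
A_{ab}(Q)=\frac{\rho'}8\sum_{\substack{j_3=a,\ j'_3=b\\k_j+k_{j'}=Q}}\tau_j\tau_{j'} .
$$

For $a=b$, the two diagonals of the square have the same total momentum $(0,0,2a\kappa)$ and opposite signs, so they cancel. The remaining amplitudes are as follows.

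| Pairs | Total momentum | Number of values | Modulus of $A_{ab}(Q)$ |
|---|---|---|---|
| $a=b$, same wave | $Q^2=4$ | $4$ for each $a$ | $\rho'/8$ |
| $a=b$, adjacent waves | $Q^2=4(1-\theta^2)$ | $4$ for each $a$ | $\rho'/4$ |
| $a=-b$ | $Q\in\{0,\pm2\theta\}^2\times\{0\}$ | at most $9$ for each $a$ | $O(\rho)$ |

### 4.2. The pair function

For each entry of the table define

$$
I_{ab}(Q)=\frac1{L^3}\sum_{p\in\mathcal B_a,\ Q-p\in\mathcal B_b}\frac1{D_\mu(p,Q-p)} .
$$

**Lemma 4.1 (Lower bounds on the pair sums).** *For large $L$, the three rows of the table satisfy, respectively,*

$$
I_{ab}(Q)\ge\frac{\ell-C\log\ell}{16\pi},\qquad I_{ab}(Q)\ge\frac{\ell-C\log\ell}{8\pi},\qquad I_{ab}(Q)\ge c\,\ell^2 .
$$

*Proof.* As $L\to\infty$ the sums converge to the corresponding integrals with measure $dp/(2\pi)^3$. For $Q\ne0$ we use (2.2) and keep only $|y|\le\theta^3$. Note that $\log(\theta^6/\mu)=\ell-13\log\ell$.

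Suppose $a=b$. On the retained set,

$$
|p-Q/2|^2=\tfrac12(r_1^2+r_2^2)-\tfrac14|Q|^2\lesssim\theta^2 .
$$

Since $\theta\ll r$, both $p$ and $Q-p$ lie in $\mathcal B_a$ for every azimuth. In the first row, the constraint $r_1+r_2\ge|Q|$ selects the half-disc $y_1+y_2\ge0$. In the second row $2-|Q|\ge\theta^2$, so the whole disc is allowed. The first two bounds follow from (2.3).

Suppose $a=-b$ and $Q\ne0$. Then $Q\perp e_3$, $|Q|$ is of order $\theta$, and the whole disc is allowed. The component of $p$ along $Q$ is

$$
\frac{r_1^2-r_2^2+|Q|^2}{2|Q|}=O(\theta).
$$

Thus $p\in\mathcal B_a$ and $Q-p\in\mathcal B_b$ whenever the azimuth is within $r/2$ of that of $ae_3$. The integral is at least $c\,r\ell/\theta=c\,\ell^2$.

For $Q=0$, the set where $p\in\mathcal B_a$ and $\varepsilon(p)\le\mu$ contributes at least $c\,r^2\mu^{-1/2}\ge\ell^2$. $\square$

The vectors $L^{-3/2}\phi_p$ with $p\in\mathcal B_+\cup\mathcal B_-$ are orthonormal. In this basis define a symmetric matrix by

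$$
\alpha_{pp'}=-\frac{A_{ab}(p+p')}{I_{ab}(p+p')\,D_\mu(p,p')},\qquad p\in\mathcal B_a,\ p'\in\mathcal B_b,
$$

with $\alpha_{pp'}=0$ if the numerator vanishes. Its kernel is

$$
\alpha(x,y)=L^{-3}\sum_{p,p'}\alpha_{pp'}\,\phi_p(x)\otimes\phi_{p'}(y).
$$

**Proposition 4.2 (Properties of the pair function).** *For large $L$, the operator norm of $\alpha$ is at most one, and*

$$
\operatorname{Tr}(h\,\alpha\alpha^*)\le\frac{3\pi\rho^2L^3}\ell\Big(1+C\frac{\log\ell}\ell\Big),
\tag{4.1}
$$

$$
\rho_+:=\sup_x\int_\Lambda|\alpha(x,y)|^2dy\lesssim\rho/\ell^2,
\tag{4.2}
$$

$$
|u(x)\otimes u(y)+\alpha(x,y)|\lesssim\rho/\ell\qquad\text{for }|x-y|\le R_1 .
\tag{4.3}
$$

*Proof.* Each row of $\alpha$ has a bounded number of nonzero entries, each of size $O(\rho/(\ell\mu))=O(\ell^{-2})$. This bounds the operator norm.

By the definition of $I_{ab}$, the table and Lemma 4.1,

$$
\begin{aligned}
\frac1{L^3}\sum_{p,p'}D_\mu(p,p')|\alpha_{pp'}|^2&=\sum_{a,b,Q}\frac{|A_{ab}(Q)|^2}{I_{ab}(Q)}\\
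&\le\frac{8(\rho'/8)^2\cdot16\pi+8(\rho'/4)^2\cdot8\pi}{\ell-C\log\ell}+C\frac{\rho^2}{\ell^2}.
\end{aligned}
$$

The numerator equals $6\pi\rho'^2$. By symmetry,

$$
\operatorname{Tr}(h\,\alpha\alpha^*)=\tfrac12\sum_{p,p'}\big(\varepsilon(p)+\varepsilon(p')\big)|\alpha_{pp'}|^2,
$$

and (4.1) follows.

Using again the bounded number of entries per row, and $D_\mu\ge\mu$, we get

$$
\rho_+\lesssim L^{-3}\sum_{p,p'}|\alpha_{pp'}|^2\lesssim\frac{\rho^2}{\mu\ell}=\frac\rho{\ell^2}.
$$

For (4.3), let $p\in\mathcal B_a$, $p'\in\mathcal B_b$ and $Q=p+p'$. If $|x-y|\le R_1$, then

$$
\phi_p(x)\otimes\phi_{p'}(y)=e^{iQ\cdot y}e^{ia(x-y)_3}\,\chi(ae_3)\otimes\chi(be_3)+O(r).
$$

The main term depends only on $(a,b,Q)$. Its total coefficient is $A_{ab}(Q)$ in $u\otimes u$ and $-A_{ab}(Q)$ in $\alpha$, so the main terms cancel. In both sums the absolute values of the coefficients add up to $O(\rho)$. The remainder is therefore $O(r\rho)$. $\square$

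### 4.3. Proof of the upper bound in Theorem 1.1

Let $\Omega$ be the Gaussian state that Lemma A.1 associates with $(u,\alpha)$, and extend $H$ to Fock space. The kinetic energy of $\Omega$ is at most $o(L^3)$ plus the right side of (4.1). By (A.1), (4.2), (4.3) and $\|u\|_\infty^2\lesssim\rho$, its interaction energy is $O(\rho^2L^3/\ell^2)$. Hence

$$
\langle\Omega,H\Omega\rangle\le\frac{3\pi\rho^2L^3}\ell\Big(1+C\frac{\log\ell}\ell\Big)+o(L^3).
$$

It remains to fix the particle number. All terms of $H$ are nonnegative. Dropping those that involve the last particle shows that $E(N,L)$ is nondecreasing in $N$. Therefore

$$
E(N,L)\,\langle\Omega,\mathbb 1_{\mathcal N\ge N}\Omega\rangle\le\langle\Omega,H\Omega\rangle .
$$

In the state $\Omega$, the particle number has mean at least $\rho'L^3$ and variance $O(L^3)$. As $N/L^3\to\rho<\rho'$, the probability on the left tends to one by Chebyshev's inequality. $\square$

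## 5. Application to plane waves and stripes

### 5.1. Proof of Theorem 1.3

We may assume $\mathcal E(\Psi)\le8\pi\rho N/\ell$ and $f_J\ge1/2$. Then one of the $J$ modes has occupation at least $N/4$. By (2.1) this forces $\varepsilon(k)\le8\pi\rho$, and in particular $|k|\ge0.99$. Set $\mu=\rho/\ell^2$.

**One mode.** Consider $\phi_1$. Let $\psi$ and $a_p$ refer to the spin state $\chi_1$, and write $n_p=\|a_p\Psi\|^2$. Let $\eta$ be the indicator of $|x|\le R_0$, normalized to have integral one. The operator

$$
P=\iint\eta(x-y)e^{-ik\cdot(x+y)}\psi(x)\psi(y)\,dx\,dy=\sum_p\hat\eta(p)\,a_{k+p}a_{k-p}
$$

satisfies $\|P\Psi\|^2\lesssim L^3V\lesssim N^2/\ell$, by Cauchy–Schwarz.

Let $U=(a_k^*a_k+1)^{-1/2}a_k$. It has norm one and commutes with the creation and annihilation operators of all other modes. We pair $P\Psi$ with $U^2\Psi$. The term $p=0$ gives at least $n_k-1$, because $\sqrt{n(n-1)}\ge n-1$.

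For $p\ne0$ put $\nu_p=\min(n_{k+p},n_{k-p})$. Moving the annihilator of the more occupied mode to the left gives

$$
|\langle U^2\Psi,a_{k+p}a_{k-p}\Psi\rangle|\le\sqrt{n_{k+p}n_{k-p}}+\sqrt{\nu_p}.
$$

Consequently

$$
n_k\le\sum_{p\ne0}|\hat\eta(p)|\Big(\sqrt{n_{k+p}n_{k-p}}+\sqrt{\nu_p}\Big)+CN\ell^{-1/2}.
\tag{5.1}
$$

**Distant momenta.** If $|p|>1/2$, one of $k\pm p$ has squared length at least $k^2+p^2\ge1.2$, hence kinetic energy at least $c$. Since $|\hat\eta|\le1$ and $\sum_p|\hat\eta(p)|^2\lesssim L^3$, these terms of (5.1) add up to at most

$$
C\sqrt{NK}+C\sqrt{L^3K}\lesssim N\ell^{-1/2}.
$$

**Nearby momenta.** Define

$$
M_1=\sum_{0<|p|\le1/2}n_{k+p},\qquad K_1=\sum_{0<|p|\le1/2}\varepsilon(k+p)\,n_{k+p}.
$$

Over this range of $p$,

$$
\sum\sqrt{n_{k+p}n_{k-p}}\le M_1,\qquad\sum D_\mu(k+p,k-p)\,\nu_p\le2K_1+\mu N .
$$

Let $I=\ell/(16\pi)+C\log\ell$ be the bound of Lemma 2.1(ii). Cauchy–Schwarz turns (5.1) into

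$$
\langle\phi_1,\gamma\phi_1\rangle\le M_1+\big(L^3I\,(2K_1+\mu N)\big)^{1/2}+CN\ell^{-1/2}.
$$

**Conclusion.** The same inequality holds for $\phi_2$, with the corresponding quantities $M_2,K_2$. The balls of radius $1/2$ about $\pm k$ are disjoint. Thus $\sum_{j\le J}M_j\le(1-f_J)N$ and $\sum_{j\le J}K_j\le K$. Summing over $j\le J$ and dividing by $N$,

$$
2f_J-1\le\Big(\frac{2JI}\rho\Big(\frac KN+\mu\Big)\Big)^{1/2}+C\ell^{-1/2}.
$$

Solve for $K/N$ and use $K\le\mathcal E(\Psi)$. Since $\rho/(2JI)=\frac{8\pi\rho}{J\ell}\big(1+O(\ell^{-1}\log\ell)\big)$ and $\mu=\rho/\ell^2$, this proves the theorem. $\square$

### 5.2. Ground states

**Corollary 5.1 (No plane-wave or stripe ground state).** *Let $\rho$ be small. Take ground states of $H$ with $L\to\infty$ and $N/L^3\to\rho$. For any choice of $k,\chi_1,\chi_2$, which may depend on $L$,*

$$
\limsup f_J\le\frac12\Big(1+\sqrt{3J/8}\Big)+C\ell^{-1/2},\qquad J=1,2 .
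$$

*In particular, at sufficiently low density more than $19\%$ of the particles lie outside any single plane wave, and more than $6\%$ lie outside any pair of opposite plane waves.*

*Proof.* Theorems 1.1 and 1.3 give $\limsup\,(2f_J-1)_+^2\le3J/8+C\ell^{-1/2}$. $\square$

## Appendix A. Gaussian states

The following facts are standard. We include the proof to fix the normalization.

**Lemma A.1 (Gaussian state with given field and pair function).** *Let $u$ and a symmetric kernel $\alpha$ be built from finitely many plane waves, with $\|\alpha\|_{\rm op}\le1$. Define $\rho_+$ as in (4.2). There is a normalized Fock vector $\Omega$ whose one-body density matrix is at most $|u\rangle\langle u|+\alpha\alpha^*$, and which satisfies*

$$
\sum_{s,s'}\|\psi_s(x)\psi_{s'}(y)\Omega\|^2\le|u(x)\otimes u(y)+\alpha(x,y)|^2+4\|u\|_\infty^2\rho_++2\rho_+^2 .
\tag{A.1}
$$

*Its particle number has mean at least $\|u\|^2$ and variance at most $C(\|u\|^2+\|\alpha\|_{\rm HS}^2)$.*

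*Proof.* By Takagi's factorization, $\alpha=\sum_j\alpha_j\,g_j\otimes g_j$ with $0\le\alpha_j\le1$ and orthonormal $g_j$. In the mode $g_j$ take the squeezed vacuum with $\langle a_j^2\rangle=\alpha_j$. Its mean occupation $n_j$ satisfies $n_j(n_j+1)=\alpha_j^2$, so $n_j\le\alpha_j^2$. Let $\Omega$ be the product of these states, displaced by $u$.

The field $b=\psi-u$ is centred and Gaussian, with pair function $\alpha$ and density matrix at most $\alpha\alpha^*$. Suppressing spin indices, write

$$
\psi(x)\psi(y)=\big[u(x)u(y)+\alpha(x,y)\big]+\big[u(x)b(y)+b(x)u(y)\big]+\big[b(x)b(y)-\alpha(x,y)\big].
$$

By Wick's rule the three brackets map $\Omega$ to orthogonal vectors. Summed over spins, their squared norms are bounded by the three terms of (A.1).

Finally, $\mathcal N=\|u\|^2+b(u)+b^*(u)+\int b^*b$. The linear part has mean zero and variance $O(\|u\|^2)$. The quadratic part is nonnegative and has variance $2\sum_j\alpha_j^2$. $\square$
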